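\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\yi}{y^{\mathrm{in}}}
\newcommand{\yo}{y^{\mathrm{out}}}

\title{When Is a Boundary Feedback Law Optimal?\\ Kalman's Problem for Parabolic and Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a given stabilizing boundary feedback law to minimize a quadratic cost with a bounded, coercive state weight and no cross term. For parabolic systems in any space dimension, under a boundary layer assumption on the actuators, the conditions are Kalman's inequality and a regularity bound on the gain. For one-dimensional hyperbolic systems, possibly coupled with ODEs, they are a matrix identity at the boundary and a relaxed Kalman inequality. It follows that when the input prescribes the incoming waves at one end, every stabilizing integral feedback law with bounded kernel is optimal. We also determine exactly when the backstepping controller of a reaction-diffusion equation is optimal. In particular, the classical Bessel-function controller is a linear-quadratic regulator, with no redesign. Finally, we characterize all optimal laws of a linearized tank-liquid system and find laws that are optimal for every value of the friction and of the surface tension.
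\end{abstract}

\noindent\textbf{Keywords} inverse optimality $\cdot$ boundary control $\cdot$ Kalman inequality $\cdot$ backstepping $\cdot$ Control Lyapunov Functional

\noindent\textbf{Mathematics Subject Classification} 49N45 $\cdot$ 93C20 $\cdot$ 93B52 $\cdot$ 49N10

\section{Introduction}

The inverse problem of optimal control starts from a feedback law and asks whether it minimizes a meaningful cost. For a linear system, a meaningful cost is the sum of a coercive quadratic form of the state and one of the input. The problem matters for Partial Differential Equations (PDEs) because their explicit controllers are designed with no cost in mind, while their optimal controllers require the solution of an operator Riccati equation.

Kalman \cite{Kal} solved the problem for finite-dimensional systems with one input. Some stabilizing laws are not optimal, and the optimal ones are singled out by the requirement that the return difference have modulus at least one at all frequencies. Several inputs are treated in \cite{Mol,FN}. The absence of a state-input cross term is essential, since with such a term every stabilizing law is optimal \cite{KJ}.

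For PDEs with boundary control, the available results construct particular optimal laws for particular plants. A redesigned backstepping law with Neumann actuation is shown to be optimal in \cite{SK}, a filtered predictor in \cite{Kr}, and a family of laws for convective equations in \cite{BKMW}. The work closest to ours is that of Karafyllis, Vokos and Krstic \cite{KVK}. They build a Control Lyapunov Functional (CLF) for a linearized tank-liquid system and prove that the associated laws of LgV type are optimal among all locally square integrable inputs. They point out that such results are rare, that most known laws do not come in LgV form, and that other boundary control systems remain to be studied. Backstepping controllers in their original form are commonly regarded as not optimal; see for example \cite{SDP,HI}.

The natural tool for Kalman's question is the Kalman--Yakubovich--Popov lemma, but its infinite-dimensional versions \cite{LY,LW,AS} do not answer the question directly. To produce a bounded value function, they need either exact controllability or a frequency inequality that is uniformly strict in the input. A parabolic system offers neither, since Kalman's inequality degenerates at high frequency. For a hyperbolic system the lemma produces a dissipation rate that may contain boundary traces, among them the input itself, and such a rate is not a state weight.

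In this paper we answer Kalman's question for both types of system.
\begin{enumerate}
\item For parabolic systems we characterize the optimal laws by two explicit inequalities, and we show that they are exactly the LgV laws of suitable quadratic CLFs (Theorem \ref{T1}). The degeneracy is removed by adding a penalized fictitious forcing to the equation.

\item For one-dimensional hyperbolic systems with arbitrary boundary coupling we characterize the optimal laws by a linear matrix inequality (Theorem \ref{T2}). The main step is a time-sampling argument that turns an indefinite bounded weight into a coercive bounded one. In the most common actuation pattern, Kalman's negative answer is reversed (Corollary \ref{C1}).

\item We decide exactly when parabolic backstepping with Dirichlet actuation is optimal (Theorem \ref{T3}).

\item We find all optimal laws for the system of \cite{KVK}. They include laws that use neither the friction coefficient nor the surface tension (Theorem \ref{T4}).
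\end{enumerate}
We know of no earlier necessary and sufficient conditions of this kind for boundary control. Two ingredients of the proofs are classical. Storage functions are obtained by dynamic programming, as in Willems \cite{Wil}. The fact that boundary control can change the input weight in the Riccati identity is due to Staffans \cite{St} and Weiss and Weiss \cite{WW}; see also \cite{WZ}.

Section 2 states the results, Section 3 proves them, and Section 4 lists what remains open.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item[$*$] Hilbert spaces are complex and separable. $\mathcal L(X,Y)$ is the space of bounded operators, and $\R_+=[0,\infty)$.
\item[$*$] For a Hermitian form $q$ we write $q[z]=q(z,z)$. For a self-adjoint operator $N$ we write $N[v]=(Nv,v)$. A form is coercive on $V$ if $q[z]\ge\varepsilon\|z\|_V^2$ for some $\varepsilon>0$.
\item[$*$] The constant $C$ may change from line to line. The relation $a\asymp b$ means $C^{-1}b\le a\le Cb$.
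\end{itemize}

\section{Main Results}

Each system below has a state space $X$, an input space $U$ with norm $|\cdot|$, and a space $V\subseteq X$ in which the state is penalized. For every $z_0\in X$ and $u\in L^2_{loc}(\R_+;U)$ it has a unique solution $z\in C^0(\R_+;X)\cap L^2_{loc}(\R_+;V)$. No compatibility condition is imposed.

\begin{definition}
A law $u=Kz$ is \emph{stabilizing} if the closed-loop semigroup $T(t)$ is exponentially stable on $X$. For such a law we write $u=Kz+v$. We denote by $G(s)$ the transfer function from $v$ to $z$, and by $S(s)=I+KG(s)$ the transfer function from $v$ to $u$.
\end{definition}

Thus $S$ is the inverse of Kalman's return difference.

\begin{definition}\label{D2}
A stabilizing law is \emph{optimal} if there is a bounded and coercive Hermitian form $q$ on $V$ such that, for every $z_0\in X$, the closed-loop input minimizes
\begin{equation}\label{J}
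J(z_0,u)=\int_0^\infty\big(q[z(t)]+|u(t)|^2\big)\,dt
\end{equation}
over all $u\in L^2_{loc}(\R_+;U)$.
\end{definition}

Other input weights are covered by changing the inner product of $U$. If the plant and the law are real, then $q$ can be made real by averaging $q[z]$ and $q[\bar z]$.

We begin with parabolic systems. Let $V\subseteq X\subseteq V'$ be a Gelfand triple with pairing $\langle\cdot,\cdot\rangle$, and consider
\begin{equation}\label{par}
\dot z=Az+Bu,\qquad A\in\mathcal L(V,V'),\quad B\in\mathcal L(U,V').
\end{equation}
We assume that there is $\alpha>0$, and for every $\eta>0$ a constant $C_\eta$, such that for all $z\in V$
\begin{equation}\label{gar}
\re\langle Az,z\rangle\le-\alpha\|z\|_V^2+C\|z\|_X^2,\qquad
|B^*z|\le\eta\|z\|_V+C_\eta\|z\|_X .
\end{equation}
The second inequality holds whenever $B$ is compact, and hence whenever there are finitely many inputs. Solutions are variational solutions \cite{LM}. Any $K\in\mathcal L(V,U)$ is allowed as a feedback law.

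Let $\Lambda:V\to V'$ be the Riesz isomorphism. For $f\in V'$ and $\rho\ge0$ put
\[
\|f\|_{(\rho)}=\|(\rho+\Lambda)^{-1}f\|_V .
\]
This norm measures the response to the forcing $f$ at frequency $\rho$. One implication in our first theorem uses the following assumption.

\medskip
\noindent\textbf{(L)} \emph{There is $C>0$ such that $\displaystyle\int_0^\infty\frac{\|Bv\|_{(\omega)}}{\omega+\rho}\,d\omega\le C\|Bv\|_{(\rho)}$ for all $\rho\ge1$ and $v\in U$.}
\medskip

Assumption (L) holds if $U=\C^m$ and $\|Bv\|_{(\rho)}\asymp\sum_j(1+\rho)^{-\beta_j}|v_j|$ with $0<\beta_j<1$. This is how a boundary layer behaves. For example, the heat equation on a smooth bounded domain, with $V=L^2$ and finitely many linearly independent smooth Dirichlet actuators, has $\beta_j=1/4$.

\begin{theorem}\label{T1}
Let $K$ be a stabilizing law for \eqref{par}. The following statements are equivalent.
\begin{itemize}
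\item[(a)] There is a self-adjoint $P\in\mathcal L(X)$, which restricts to a bounded operator on $V$, such that $K=-B^*P$ and the form $q[z]=|Kz|^2-2\re\langle Az,Pz\rangle$ is coercive on $V$.
\item[(b)] There are $\varepsilon,C>0$ such that, for all $v\in U$, $\omega\in\R$ and $\rho\ge0$,
\begin{align}
|v|^2-|S(i\omega)v|^2&\ge\varepsilon\|Bv\|_{(|\omega|)}^2,\label{K1}\\
\|K^*v\|_{(\rho)}&\le C\|Bv\|_{(\rho)}.\label{K2}
\end{align}
\end{itemize}
They imply that $K$ is optimal. Conversely, every optimal law satisfies \eqref{K1}, and under assumption (L) it satisfies \eqref{K2} as well. Hence, under assumption (L), $K$ is optimal if and only if \eqref{K1} and \eqref{K2} hold.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Inequality \eqref{K1} is Kalman's inequality with a prescribed rate of degeneration. Inequality \eqref{K2} says that the gain is no rougher than the actuator. It is automatic in finite dimensions when $B$ is injective.
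\item[(ii)] The functional $P[z]$ in (a) is a coercive CLF. Indeed, along the closed loop we have $P[z_0]\ge\int_0^\infty q[z]\,dt$ and $\|z_0\|_X^2\le C\int_0^\infty\|z\|_V^2\,dt$. Under $u=\gamma Kz$ its derivative is $-q[z]-(2\gamma-1)|Kz|^2$, so all gains $\gamma\ge1/2$ are stabilizing.
\end{itemize}
\end{remark}

We turn to hyperbolic systems. Let $V=X=\C^{n_0}\times\prod_{i=1}^nL^2(0,\ell_i)$, where $n_0\ge0$. For $z=(\zeta,y)$ write $\yi=(y_i(0))_i$ and $\yo=(y_i(\ell_i))_i$. Consider
\begin{equation}\label{hyp}
\dot\zeta=M_1z+D_1\yo,\qquad y_t+y_x=M_2z,\qquad \yi=R\yo+D_2\zeta+Bu .
\end{equation}
Here $(M_1,M_2)$ is any bounded operator on $X$, while $D_1,D_2,R,B$ are matrices. We take $U=\C^m$ and assume that $B$ is injective.

Every linear system of balance laws in characteristic form, with nonvanishing $C^1$ speeds and bounded coupling coefficients, on an interval or a finite network, can be written as \eqref{hyp}. One parametrizes each component by the travel time from its inflow end. The feedback laws are
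\begin{equation}\label{hlaw}
Kz=K_0\yo+K_1\zeta+\sum_{j=1}^n\int_0^{\ell_j}k_j(x)y_j(x)\,dx,\qquad k_j\in L^\infty((0,\ell_j);\C^m).
\end{equation}
Finitely many interior point measurements can be included by subdividing the intervals.

\begin{theorem}\label{T2}
A stabilizing law \eqref{hlaw} for \eqref{hyp} is optimal if and only if there are a Hermitian $n\times n$ matrix $\Pi$ and $\varepsilon>0$ such that
\begin{align}
K_0&=-B^*\Pi\,(R+BK_0),\label{H1}\\
S(i\omega)^*S(i\omega)&\le I+B^*\Pi B-\varepsilon I\qquad\text{for all }\omega\in\R.\label{H2}
\end{align}
\end{theorem}

\begin{corollary}\label{C1}
\begin{itemize}
\item[(i)] If $\Ran B\cap\Ran R=\{0\}$, then every stabilizing law \eqref{hlaw} with $K_0=0$ is optimal.
\item[(ii)] If $(R+BK_0)b=0$ and $K_0b\ne0$ for some $b\in\C^n$, then the law is not optimal, whatever the input weight.
\end{itemize}
\end{corollary}

\begin{remark}
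\begin{itemize}
\item[(i)] Part (i) applies when the input equals the vector of incoming characteristics at one end of an interval. In that setting the backstepping laws of \cite{CVKB,HDVK} for linear systems are therefore optimal. It also applies to input delays, where $R=0$ and $B=I$. Hence every stabilizing predictor feedback is optimal, without the filter of \cite{Kr}.
\item[(ii)] Part (ii) shows that a law which completely cancels a nonzero reflection at the actuated end is never optimal.
\item[(iii)] Optimal laws for hyperbolic systems have no guaranteed upward gain margin. For $y_t+y_x=0$ on $(0,1)$ with $y(t,0)=u$, the law $u=k\int_0^1y\,dx$ is stabilizing, hence optimal, for $0<k<1$. For $k=1$ every constant is an equilibrium.
\end{itemize}
\end{remark}

Our next result concerns the equation
\begin{equation}\label{rd}
y_t=y_{xx}+\lambda(x)y,\qquad y(t,0)=0,\quad y(t,1)=u(t),
\end{equation}
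with real $\lambda\in C^1([0,1])$. We take $V=L^2(0,1)$ and $X=H^{-1}(0,1)$, so \eqref{J} is the usual $L^2$ regulator cost.

Fix $c>-\pi^2$. By \cite{Liu,SK} there is an invertible transformation $\tilde y(x)=y(x)-\int_0^xk(x,r)y(r)\,dr$ that maps \eqref{rd} to $\tilde y_t=\tilde y_{xx}-c\tilde y$, $\tilde y(t,0)=0$. Its inverse is $y(x)=\tilde y(x)+\int_0^xl(x,r)\tilde y(r)\,dr$. Both kernels are $C^2$, and $l(1,1)=k(1,1)=-\frac12\int_0^1(\lambda+c)\,dx$. The \emph{backstepping law} is $Ky=\int_0^1k(1,r)y(r)\,dr$.

Let $\chi(s)=\phi(1)$, where $\phi''+\lambda\phi=s\phi$, $\phi(0)=0$ and $\phi'(0)=1$.

\begin{theorem}\label{T3}
The backstepping law is optimal if and only if
\begin{equation}\label{bs}
\int_0^1(\lambda+c)\,dx>0\qquad\text{and}\qquad
|\chi(i\omega)|<\left|\frac{\sinh\sqrt{i\omega+c}}{\sqrt{i\omega+c}}\right|\quad\text{for all }\omega\in\R.
\end{equation}
In particular, it is optimal for every $\lambda$ when $c>\max|\lambda|$, and for every constant $\lambda>0$ when $c\ge0$.
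\end{theorem}

\begin{remark}
The last case is the Bessel-function controller of \cite{SK}. Condition \eqref{bs} can fail for variable $\lambda\ge0$. If $c=0$ and $\lambda$ approximates a point mass of size $12$ at $x=1/2$, then $\chi(0)$ is close to $-2$.
\end{remark}

Finally, consider the tank-liquid system of \cite{KVK}, written for the tank position $\xi$, the tank velocity $w$, and the level and velocity variables $\varphi,\psi$ of the liquid:
\begin{equation}\label{tank}
\begin{gathered}
\dot\xi=w,\quad \dot w=-u,\quad \varphi_t=\psi_x,\quad
\psi_t=\varphi_x-\sigma\varphi_{xxx}+\mu\psi_{xx}-\kappa\psi-u,\\
\psi=\varphi_x=0\ \text{ at }x=0,1,\qquad \int_0^1\varphi\,dx=0 .
\end{gathered}
\end{equation}
Here $\mu,\sigma>0$ and $\kappa\ge0$. The state $(\xi,w,\varphi,\psi)$ has the norm of $\C^2\times H^1\times L^2$ in $X$ and that of $\C^2\times H^2\times H^1$ in $V$, up to equivalence. The cost constructed in \cite{KVK} is bounded and coercive in this same space $V$.

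\begin{theorem}\label{T4}
A stabilizing law $K\in\mathcal L(V,\C)$ for \eqref{tank} is optimal if and only if
\[
\inf_{\omega\in\R}\,(1+|\omega|)^{3/2}\big(1-|S(i\omega)|^2\big)>0
\qquad\text{and}\qquad
\sup_{\rho\ge0}\,(1+\rho)^{3/4}\|K^*1\|_{(\rho)}<\infty .
\]
In particular, suppose that $c_1,c_2,c_3,c_4>0$ satisfy
\begin{equation}\label{gains}
c_4<\mu c_3,\qquad c_2^2>(2+\Gamma)c_1,\qquad\text{where }\ \Gamma=c_4+\frac{c_3^2}{12(\mu c_3-c_4)} .
\end{equation}
Then the law
\begin{equation}\label{tlaw}
u=c_1\xi+c_2w+c_3\int_0^1\psi\,dx-c_4\big(\varphi(1)-\varphi(0)\big)
\end{equation}
is stabilizing and optimal for every $\sigma>0$ and every $\kappa\ge0$, with a weight $q$ that may depend on these parameters.
\end{theorem}

\begin{remark}
The optimal laws of \cite{KVK} have the form \eqref{tlaw} plus a term proportional to $\kappa\int_0^1x\varphi\,dx$. It is remarked there that the friction-independent law of \cite{KK}, which lacks this term, is not optimal. Theorem \ref{T4} shows that under \eqref{gains} the term is not needed for optimality.
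\end{remark}

\section{Proofs}

We use the following standard facts about well-posedness \cite{LM,BC,TW}. Let $K$ be stabilizing. Every solution of the plant can be written as $z(t)=T(t)z_0+\Phi_tv$, where $v=u-Kz\in L^2_{loc}$ and $\Phi_t\in\mathcal L(L^2((0,t);U),X)$. If $v\in L^2(\R_+;U)$, then $(z,u)\in L^2(\R_+;V\times U)$ depends boundedly on $(z_0,v)$, and $z(t)\to0$ in $X$. The functions $G$ and $S$ are bounded and continuous on the imaginary axis.

We call a solution with $z_0=0$ and $v\in L^2(\R_+;U)$ a \emph{forced solution}, and we extend it by zero to negative times.

The first lemma holds for both classes of systems. It is known in substance \cite{St,WW}.

\begin{lemma}\label{L1}
Let $K$ be stabilizing and let $q$ be bounded and coercive on $V$. Then $K$ is optimal with weight $q$ if and only if there are a bounded Hermitian form $p$ on $X$ and an operator $N\ge0$ in $\mathcal L(U)$ such that every solution satisfies
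\begin{equation}\label{id}
p[z(t)]-p[z_0]=\int_0^t\big(N[v]-|u|^2-q[z]\big)\,d\tau\qquad(t\ge0).
\end{equation}
In that case
\begin{equation}\label{sf}
N[v]=q[G(i\omega)v]+|S(i\omega)v|^2\qquad(\omega\in\R,\ v\in U),
\end{equation}
and, for every $z_0\in X$ and every forced solution $(z,u)$,
\begin{equation}\label{orth}
\int_0^\infty\Big(q\big(T(t)z_0,z(t)\big)+\big(KT(t)z_0,u(t)\big)\Big)\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{id}. If $J(z_0,u)<\infty$, then $z(t_j)\to0$ in $X$ along some sequence $t_j\to\infty$. Therefore $J(z_0,u)=p[z_0]+\int_0^\infty N[v]\,dt$, and the minimum is attained at $v=0$.

Conversely, let $K$ be optimal. The cost is a bounded Hermitian form in $(z_0,v)$ and is minimal at $v=0$. Its cross term therefore vanishes, which is \eqref{orth}.

The cost of a forced solution is $(\Psi v,v)$, where $\Psi$ is the self-adjoint Fourier multiplier on $L^2(\R;U)$ whose symbol is given by the right side of \eqref{sf}. Let $v_1$ be supported in $[0,t]$ and $v_2$ in $[t,\infty)$. The response to $v_2$ vanishes before time $t$, and the response to $v_1$ is a free closed-loop motion after time $t$. So \eqref{orth} gives $(\Psi v_1,v_2)=0$.

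By translation invariance and density, $\Psi$ commutes with multiplication by the indicator of every half-line. Hence it commutes with multiplication by $e^{i\nu t}$ for every real $\nu$, and its symbol is a constant $N\ge0$. The cost is thus $p[z_0]+\int_0^\infty N[v]\,dt$, where $p[z_0]$ is the closed-loop cost. Applying this formula to $v$ truncated at time $t$ gives \eqref{id}.
\end{proof}

\begin{lemma}\label{L2}
Let $\mathcal E:\mathcal S\to Z$ be a bounded surjection between Hilbert spaces. Let $\mathcal J$ be a bounded Hermitian form on $\mathcal S$ with $\mathcal J[g]\ge-C\|\mathcal Eg\|^2$ for all $g$. Then $\pi[z]=\inf\{\mathcal J[g]:\mathcal Eg=z\}$ is a bounded Hermitian form on $Z$. The lower bound holds in particular if $\mathcal J$ is coercive on $\ker\mathcal E$.
\end{lemma}

\begin{proof}
The map $\mathcal E$ has a bounded right inverse. For $0<\eta\le1$ the form $\mathcal J+\eta\|\cdot\|^2$ is coercive on $\ker\mathcal E$. Its minimizer on $\{\mathcal Eg=z\}$ is therefore linear in $z$, and the minimum is a Hermitian form $\pi_\eta$, bounded uniformly in $\eta$. As $\eta\downarrow0$ we have $\pi_\eta[z]\downarrow\pi[z]$, and polarization proves the first claim. For the second, split $g$ into its components in $\ker\mathcal E$ and $(\ker\mathcal E)^\perp$ and use Young's inequality.
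\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $A_K=A+BK$ and $\mathcal R(s)=(s-A_K)^{-1}$, so that $G=\mathcal RB$. By \eqref{gar}, $A_K$ satisfies the first inequality in \eqref{gar} with other constants. Since $K$ is stabilizing, the standard resolvent estimate shows that $\mathcal R(s)$ is bounded in $\mathcal L(V',V)$, uniformly for $\re s\ge0$.

The identity $s\mathcal R(s)=I+\mathcal R(s)A_K$ then shows that $\mathcal R(s)(|s|+\Lambda)$ is uniformly bounded on $V$. So is its inverse $(|s|+\Lambda)^{-1}(s-A_K)$. The same argument applies to the adjoint. Hence
\begin{equation}\label{eqv}
\|\mathcal R(s)f\|_V\asymp\|f\|_{(|s|)}\asymp\|\mathcal R(s)^*f\|_V\qquad(f\in V',\ \re s\ge0).
\end{equation}
For $z\in V$ and $v\in U$ set
\[
F(z,v)=|v|^2-|v+Kz|^2=-2\re(v,Kz)-|Kz|^2 .
\]
Below, $G$, $S$ and $\mathcal R$ without an argument are evaluated at $i\omega$. If $f=i\omega z-A_Kz-Bv$, then $z=Gv+\mathcal Rf$ and
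\begin{equation}\label{Fexp}
F(z,v)=|v|^2-|Sv|^2-2\re(v+KGv,K\mathcal Rf)-|K\mathcal Rf|^2 .
\end{equation}

\noindent\underline{1st Part: (a) implies optimality and (b).}
Statement (a) gives
\begin{equation}\label{ric}
F(z,v)=q[z]+2\re\langle A_Kz+Bv,Pz\rangle\qquad(z\in V,\ v\in U).
\end{equation}
Since $P\in\mathcal L(V)$, every solution satisfies $\frac d{dt}P[z]=2\re\langle\dot z,Pz\rangle$. Thus \eqref{id} holds with $N=I$, and $K$ is optimal.

Now take $z=Gv+\mathcal Rf$ with $f\in V'$ arbitrary. The right side of \eqref{ric} becomes $q[z]-2\re\langle f,Pz\rangle$. For $f=0$ we get $|v|^2-|Sv|^2=q[Gv]$, which gives \eqref{K1} by \eqref{eqv}. Comparing the mixed terms in $v$ and $f$ with those of \eqref{Fexp}, we get
\[
|(v,K\mathcal Rf)|\le C\|Gv\|_V\|f\|_{V'} .
\]
This means that $\|\mathcal R^*K^*v\|_V\le C\|Gv\|_V$, which is \eqref{K2}.

\smallskip
\noindent\underline{2nd Part: (b) implies (a).}
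By \eqref{K1}, \eqref{K2}, \eqref{eqv} and \eqref{Fexp}, there is $\varepsilon_1>0$ such that
\[
F(z,v)\ge\varepsilon_1\|Gv\|_V^2-C\|Gv\|_V\|f\|_{V'}-C\|f\|_{V'}^2 .
\]
Also $\|z\|_V\le\|Gv\|_V+C\|f\|_{V'}$. Hence there are $M,\delta>0$ such that the form
\[
\mathcal F(z,y,v)=F(z,v)+M\|y-A_Kz-Bv\|_{V'}^2-\delta\|z\|_V^2,
\]
which is bounded on $V\times V'\times U$, satisfies $\mathcal F(z,i\omega z,v)\ge0$ for all real $\omega$.

For an interval $I$ let $W(I)=L^2(I;V)\cap H^1(I;V')$. By Plancherel's theorem,
\begin{equation}\label{line}
\int_\R\mathcal F(z,\dot z,v)\,dt\ge0\qquad\text{for all }z\in W(\R),\ v\in L^2(\R;U).
\end{equation}
No differential equation is imposed on these pairs.

Take $\mathcal S=W(\R_+)\times L^2(\R_+;U)$, $\mathcal J=\int_0^\infty\mathcal F(z,\dot z,v)\,dt$ and $\mathcal E(z,v)=z(0)\in X$. The map $\mathcal E$ is bounded \cite{LM}. It is onto because $\|e^{-t\Lambda}z_0\|_{W(\R_+)}\le C\|z_0\|_X$. Extending a pair in $\mathcal S$ to $t<0$ by $(e^{t\Lambda}z(0),0)$ and using \eqref{line}, we get $\mathcal J\ge-C\|z(0)\|_X^2$. By Lemma \ref{L2}, the infimum of $\mathcal J$ given $z(0)=z_0$ equals $-P[z_0]$ for a self-adjoint $P\in\mathcal L(X)$.

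Fix $z,y\in V$ and $v\in U$. Following the path $z+ty$ on $[0,\tau]$ and continuing it arbitrarily gives
\[
P[z+\tau y]-P[z]\le\int_0^\tau\mathcal F(z+ty,y,v)\,dt .
\]
Dividing by $\tau$ and letting $\tau\downarrow0$, we obtain
\begin{equation}\label{diss}
2\re\langle y,Pz\rangle\le\mathcal F(z,y,v).
\end{equation}
With $v=0$, homogeneity gives $|\langle y,Pz\rangle|\le C\|y\|_{V'}\|z\|_V$. Since $V$ is dense in $V'$, it follows that $P\in\mathcal L(V)$ and that \eqref{diss} holds for all $y\in V'$.

We may now choose $y=A_Kz+Bv$, which removes the penalty:
\[
2\re\langle A_Kz,Pz\rangle+2\re(v,B^*Pz+Kz)+|Kz|^2\le-\delta\|z\|_V^2 .
\]
As $v$ is arbitrary, $K=-B^*P$. What remains is $|Kz|^2-2\re\langle Az,Pz\rangle\ge\delta\|z\|_V^2$. This proves (a).

\smallskip
\noindent\underline{3rd Part: Necessity.}
Let $K$ be optimal. For $\|f\|_{V'}\le1$, the vector $(\rho+\Lambda)^{-1}f$ has norm at most $1$ in $V$ and at most $\rho^{-1/2}$ in $X$. By duality and \eqref{gar},
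\[
\|Bv\|_{(\rho)}\le(\eta+C_\eta\rho^{-1/2})|v| .
\]
Hence $G(i\omega)\to0$ and $S(i\omega)\to I$ as $|\omega|\to\infty$. So $N=I$ in \eqref{sf}, and \eqref{K1} follows.

Next assume (L). Apply \eqref{orth} to the forced solution with input $v(t)=e^{-\rho t}v_0$, where $\rho\ge1$. With $\tilde q[z]=q[z]+|Kz|^2$, Plancherel's theorem gives
\[
(K\mathcal R(\rho)z_0,v_0)=-\frac1{2\pi}\int_\R\tilde q\Big(\mathcal R(i\omega)z_0,\frac{G(i\omega)v_0}{i\omega+\rho}\Big)\,d\omega .
\]
By \eqref{eqv} and (L), the modulus of the right side is at most $C\|z_0\|_{V'}\|Bv_0\|_{(\rho)}$. Since $X$ is dense in $V'$, \eqref{eqv} yields \eqref{K2} for $\rho\ge1$. The norms $\|\cdot\|_{(\rho)}$ with $0\le\rho\le1$ are uniformly equivalent, so \eqref{K2} holds for all $\rho\ge0$.
\end{proof}

We now prepare the proof of Theorem \ref{T2}. Solutions of \eqref{hyp} are obtained by integration along characteristics. Their traces $\yi,\yo$ belong to $L^2_{loc}$ and depend continuously on the data. Data with $y(0,\cdot)\in H^1$ and smooth $u$ that satisfy the boundary condition at $t=0$ are dense. For such data, $z$ is $C^1$ with values in $X$ and $y$ is continuous with values in $H^1$. It therefore suffices to check integral identities on these regular solutions.

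We consider Hermitian forms in $(z,\yi,\yo)$. Since $B$ is injective, $u$ and $v$ are linear functions of these variables. We write $F_1\sim F_2$ if there is a bounded Hermitian form $p$ on $X$, called a \emph{storage}, such that every solution satisfies
\[
p[z(t)]-p[z_0]=\int_0^t(F_1-F_2)\,d\tau .
\]
Equivalent forms have the same integral over $\R_+$ along every forced solution. The next lemma removes boundary traces from a form.

\begin{lemma}\label{L3}
Each of the following forms is equivalent to a bounded Hermitian form on $X$:
\begin{itemize}
\item[(i)] $\Pi[\yi]$ and $\Pi[\yo]$, for any Hermitian matrix $\Pi$;
\item[(ii)] $\re\big(\bar\eta\int_0^{\ell_j}ky_j\,dx\big)$, where $\eta$ is a component of $\yi$ or $\yo$ and $k\in L^\infty$;
\item[(iii)] $\re(\bar\eta\,a\cdot\zeta)$, for the same $\eta$ and any $a\in\C^{n_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
The terms $M_1z$ and $M_2z$ contribute only bounded forms to the derivative of a storage, so we omit them. We treat the inflow traces. Outflow traces are treated by reflecting every interval and changing the sign of the storage.

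(i) Let $d=\min_i\ell_i$. The storage $\int_0^d(1-x/d)\,\Pi[y(x)]\,dx$ has derivative $\Pi[\yi]-d^{-1}\int_0^d\Pi[y(x)]\,dx$.

(ii) Let $\eta=y_i(0)$ and $d(r)=\min(\ell_i,\ell_j-r)$. The storage
\[
p[z]=\re\int_0^{\ell_j}k(r)\int_0^{d(r)}\Big(1-\frac{\tau}{d(r)}\Big)\overline{y_i(\tau)}\,y_j(r+\tau)\,d\tau\,dr
\]
has a bounded kernel. Transport acts on the product $\overline{y_i(\tau)}y_j(r+\tau)$ as $-\partial_\tau$. So the derivative of $p$ is
\[
\re\Big(\overline{y_i(0)}\int_0^{\ell_j}ky_j\,dx\Big)-\re\int_0^{\ell_j}\frac{k(r)}{d(r)}\int_0^{d(r)}\overline{y_i(\tau)}\,y_j(r+\tau)\,d\tau\,dr .
\]
With $x=r+\tau$, the kernel of the last term has modulus at most
\[
\|k\|_\infty\Big(\frac1{\ell_i}+\frac1{\tau+(\ell_j-x)}\Big).
\]
That term is bounded on $X$ by Hilbert's inequality.

(iii) The storage $\re\big(a\cdot\zeta\int_0^{\ell_i}(1-x/\ell_i)\bar y_i\,dx\big)$ has derivative $\re(\overline{y_i(0)}\,a\cdot\zeta)$, plus a bounded form, plus terms of type (ii) that come from $D_1\yo$.
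\end{proof}

The bounded form obtained in this way is indefinite in general. The next lemma is the main step.

\begin{lemma}\label{L4}
Let $K$ be a stabilizing law \eqref{hlaw}. Every forced solution satisfies
\begin{equation}\label{tr}
\int_0^\infty\big(|v|^2+|\yi|^2+|\yo|^2\big)dt+\max_i\sup_x\int_0^\infty|y_i(t,x)|^2dt\le C\int_0^\infty\|z\|^2dt .
\end{equation}
Moreover, let $q_0$ be a bounded Hermitian form on $X$ and let $\varepsilon>0$. If
\begin{equation}\label{pos}
\int_0^\infty q_0[z]\,dt\ge4\varepsilon\int_0^\infty\|z\|^2dt
\end{equation}
for all forced solutions, then $q_0$ is equivalent to a bounded and coercive form on $X$.
\end{lemma}

\begin{proof}
Write $\|z\|_2$ for the norm in $L^2(\R_+;X)$. Along characteristics,
\[
y_i(t+x,x)-y_i(t+r,r)=\int_r^x(M_2z(t+\tau))_i(\tau)\,d\tau .
\]
So the $L^2(\R)$ norms of $y_i(\cdot,x)$ and $y_i(\cdot,r)$ differ by at most $C\|z\|_2$. Averaging over $r$ bounds all traces by $C\|z\|_2$. Since $v$ is a bounded linear function of $(z,\yi,\yo)$, this proves \eqref{tr}.

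\smallskip
\noindent\underline{1st Part: States reachable in a short time.}
Let $0<h<\min_i\ell_i$. Consider a forced solution on $[0,h]$, and let $\|v\|$ be the norm of its input in $L^2(0,h)$. We have $\|z(t)\|\le C\|v\|$, with $C$ independent of $h$. On this interval $\yo$ is produced only by the source $M_2z$, so its $L^2$ norm is at most $Ch\|v\|$. Hence the $L^2$ norm of $\yi-Bv$ is at most $C\sqrt h\,\|v\|$. Integration along characteristics now gives
\[
\|\Phi_hv-\Phi_h^0v\|\le C\sqrt h\,\|v\|,\qquad\text{where }\ \Phi_h^0v=\big(0,\ Bv(h-x)\mathbf 1_{\{x<h\}}\big).
\]
As $B$ is injective, $\Phi_h$ is bounded below uniformly for small $h$. In particular its range is closed.

Let $E_h$ be the orthogonal projection onto $(\Ran\Phi_h)^\perp$. For every $z=(\zeta,y)\in X$,
\[
\|z-E_hz\|=\sup_{v\ne0}\frac{|(z,\Phi_hv)|}{\|\Phi_hv\|}\le C\big(\|y\|_{L^2(0,h)}+\sqrt h\,\|z\|\big).
\]
Together with \eqref{tr}, this shows that forced solutions satisfy
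\begin{equation}\label{small}
\|z-E_hz\|_2^2\le Ch\|z\|_2^2 .
\end{equation}

For $0\le s\le h$ we have $\Ran\Phi_s\subseteq\Ran\Phi_h$. Thus every solution, whatever its input, satisfies
\begin{equation}\label{pred}
E_hz(t+s)=E_hT(s)z(t).
\end{equation}
It follows that every bounded Hermitian form $b$ on $\Ran E_h$ satisfies
\begin{equation}\label{shift}
b[E_hT(s)z]\sim b[E_hz]\qquad(0\le s\le h).
\end{equation}
The storage is $\int_0^sb[E_hT(\tau)z]\,d\tau$, whose value along a solution is $\int_t^{t+s}b[E_hz(\tau)]\,d\tau$.

\smallskip
\noindent\underline{2nd Part: Smoothing in time.}
Let $\gamma=2\|q_0\|^2/\varepsilon$. Then $|q_0[z]-q_0[E_hz]|\le\frac\varepsilon2\|z\|^2+\gamma\|z-E_hz\|^2$. Therefore the form
\[
q_1[z]=q_0[E_hz]-\tfrac\varepsilon2\|z\|^2-\gamma\|z-E_hz\|^2
\]
satisfies
\begin{equation}\label{below}
0\le q_0[z]-q_1[z]\le\varepsilon\|z\|^2+2\gamma\|z-E_hz\|^2 .
\end{equation}
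By \eqref{pos} and \eqref{small}, we can fix $h$ so small that $\int_0^\infty q_1[z]\,dt\ge2\varepsilon\|z\|_2^2$ for all forced solutions.

With $b=q_0+\gamma\|\cdot\|^2$ we have $q_1[z]=b[E_hz]-(\gamma+\frac\varepsilon2)\|z\|^2$. Averaging \eqref{shift} over $s$ shows that $q_1$ is equivalent to
\[
q_2[z]=\frac1h\int_0^hb[E_hT(s)z]\,ds-\big(\gamma+\tfrac\varepsilon2\big)\|z\|^2 .
\]
For a forced solution put $g(t)=q_2[z(t)]-\varepsilon\|z(t)\|^2$. Then $\int_0^\infty g\,dt\ge\varepsilon\|z\|_2^2$.

By \eqref{pred}, the first term of $q_2[z(t)]$ equals $h^{-1}\int_t^{t+h}b[E_hz(\tau)]\,d\tau$. By \eqref{hyp},
\[
\Big|\frac d{dt}\|z\|^2\Big|\le C\big(\|z\|^2+|\yi|^2+|\yo|^2\big).
\]
So $g$ is absolutely continuous, and \eqref{tr} gives $\int_0^\infty|\dot g|\,dt\le C_1\|z\|_2^2$, with $C_1$ independent of the solution. Comparing the integral of $g$ with a Riemann sum, we obtain
\[
\theta\sum_{j\ge1}g(j\theta)\ge(\varepsilon-C_1\theta)\|z\|_2^2 .
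\]
Fix $0<\theta\le\min(h,\varepsilon/C_1)$. Then all forced solutions satisfy
\begin{equation}\label{samp}
\sum_{j\ge1}q_2[z(j\theta)]\ge\varepsilon\sum_{j\ge1}\|z(j\theta)\|^2 .
\end{equation}

\noindent\underline{3rd Part: Dynamic programming for the samples.}
Write $E=E_\theta$. Let $\mathcal S$ be the closed space of square summable sequences $(z_j)_{j\ge1}$ in $X$ such that $Ez_{j+1}=ET(\theta)z_j$ for all $j$. On $\mathcal S$ define
\[
\mathcal J=\sum_{j\ge1}\big(q_2[z_j]-\tfrac\varepsilon2\|z_j\|^2\big),\qquad \mathcal E\big((z_j)\big)=Ez_1 .
\]
The map $\mathcal E$ is onto $\Ran E$, because $\big(T((j-1)\theta)z\big)_j\in\mathcal S$ for every $z\in X$.

Let $(z_j)\in\ker\mathcal E$, and put $z_0=0$. Then $z_j-T(\theta)z_{j-1}=\Phi_\theta v_j$ for some inputs $v_j$. These are square summable because $\Phi_\theta$ is bounded below. Concatenating them gives a forced solution with $z(j\theta)=z_j$. By \eqref{samp}, $\mathcal J$ is therefore coercive on $\ker\mathcal E$. Let $\pi$ be the bounded form on $\Ran E$ provided by Lemma \ref{L2}.

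Take any $z\in X$. Placing $z$ in front of a sequence of $\mathcal S$ with $Ez_1=ET(\theta)z$ produces another sequence of $\mathcal S$. Hence
\[
\pi[Ez]\le q_2[z]-\tfrac\varepsilon2\|z\|^2+\pi[ET(\theta)z] .
\]
So the form $q_3[z]=q_2[z]+\pi[ET(\theta)z]-\pi[Ez]$ is bounded and coercive. By \eqref{shift} with $\theta$ in place of $h$, we have $q_3\sim q_2\sim q_1$. The form $q_3+q_0-q_1$ is then equivalent to $q_0$, and it is coercive by \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\underline{1st Part: Sufficiency.}
Put $N=I+B^*\Pi B$. This matrix is positive definite by \eqref{H2}, and \eqref{H1} reads $NK_0=-B^*\Pi R$. With $\Pi_1=R^*\Pi R-K_0^*NK_0$, we get for all $b\in\C^n$ and $u\in\C^m$
\begin{equation}\label{edge}
N[u-K_0b]-|u|^2=\Pi[Rb+Bu]-\Pi_1[b].
\end{equation}
Now take $b=\yo$, and recall that $R\yo+Bu=\yi-D_2\zeta$. We see that $N[v]-|u|^2$ differs from $\Pi[\yi]-\Pi_1[\yo]$ by a bounded form and finitely many forms of types (ii) and (iii) in Lemma \ref{L3}. Hence $N[v]-|u|^2\sim q_0$ for a bounded Hermitian form $q_0$.

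For a forced solution, Plancherel's theorem and \eqref{H2} give
\[
\int_0^\infty q_0[z]\,dt=\int_0^\infty\big(N[v]-|u|^2\big)dt\ge\varepsilon\int_0^\infty|v|^2dt\ge\frac\varepsilon C\int_0^\infty\|z\|^2dt .
\]
By Lemma \ref{L4}, $N[v]-|u|^2\sim q$ for a bounded coercive form $q$. This is \eqref{id}, so $K$ is optimal.

\smallskip
\noindent\underline{2nd Part: Necessity.}
Let $K$ be optimal, and take $p$ and $N$ from Lemma \ref{L1}. By \eqref{tr} and translation invariance, $\|G(i\omega)v\|\ge C^{-1}|v|$ for all $\omega$. So \eqref{sf} gives $S^*S\le N-\varepsilon I$ on the imaginary axis, for some $\varepsilon>0$.

Fix $b\in\C^n$ and $u\in\C^m$, and put $a=Rb+Bu$. For large $\rho$ consider the state $z=z^-+z^+$, where
\[
z^-=\big(0,(a_i^\rho e^{-\rho x})_i\big),\qquad z^+=\big(0,(b_i^\rho e^{-\rho(\ell_i-x)})_i\big).
\]
Choose the coefficients so that $\yi=a$ and $\yo=b$. Then $a^\rho\to a$, $b^\rho\to b$ and $\|z\|\to0$ as $\rho\to\infty$.

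The solution starting at $z$ with constant input $u$ is regular, and $\dot z(0)=\rho(z^--z^+)+O(1)$ in $X$. Differentiate \eqref{id} at $t=0$. The mixed terms in $z^-$ and $z^+$ cancel, and we get
\[
2\rho\,p[z^-]-2\rho\,p[z^+]=N[u-K_0b]-|u|^2+o(1).
\]
The two terms on the left are Hermitian forms in $a^\rho$ and in $b^\rho$. Their matrices do not depend on $(b,u)$ and are bounded uniformly in $\rho$. Along a subsequence they converge to Hermitian matrices $\Pi$ and $\Pi_1$, which satisfy \eqref{edge} for all $(b,u)$. Comparing coefficients gives $N=I+B^*\Pi B$ and $NK_0=-B^*\Pi R$. This proves \eqref{H1} and \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In case (i) there is a matrix $Z$ with $ZB=I$ and $ZR=0$. For $\Pi=tZ^*Z$ we have $B^*\Pi R=0$ and $B^*\Pi B=tI$. So \eqref{H1} holds, and \eqref{H2} holds for large $t$ because $S$ is bounded. In case (ii), applying \eqref{H1} to $b$ would give $K_0b=0$, for any inner product on $U$.
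\end{proof}

It remains to apply Theorem \ref{T1} to the two examples. In both proofs $\nu_n=n\pi$.

\begin{proof}[Proof of Theorem \ref{T3}]
Expand in the basis $\sqrt2\sin\nu_nx$, with $\|y\|_V^2=\sum|y_n|^2$ and $\|y\|_X^2=\sum\nu_n^{-2}|y_n|^2$. Then $\Lambda$ multiplies the $n$th coefficient by $\nu_n^2$, $A=-\Lambda+\lambda$, and $(B1)_n=\sqrt2(-1)^{n+1}\nu_n$. So \eqref{gar} holds, and
\[
\|B1\|_{(\rho)}^2=\sum_{n\ge1}\frac{2\nu_n^2}{(\rho+\nu_n^2)^2}\asymp(1+\rho)^{-1/2}.
\]
This gives (L). The sine coefficients of $k(1,\cdot)$ are $O(1/n)$, and those of $K^*1$ are $\nu_n^2$ times as large. Hence \eqref{K2} holds.

The closed-loop semigroup is analytic, and its generator has compact resolvent and eigenvalues $-c-\nu_n^2$. So the law is stabilizing. By Theorem \ref{T1}, it is optimal if and only if
\begin{equation}\label{bk}
\inf_{\omega\in\R}\,(1+|\omega|)^{1/2}\big(1-|S(i\omega)|^2\big)>0 .
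\end{equation}

Let $\beta=\sqrt{s+c}$. The transformation maps $\phi$ to $\sinh(\beta x)/\beta$, and $v=\tilde y(1)$. Therefore
\[
S(s)=\frac{\beta\chi(s)}{\sinh\beta}=1+\int_0^1l(1,r)\frac{\sinh\beta r}{\sinh\beta}\,dr=1+\frac{l(1,1)}\beta+O(|s|^{-1})
\]
as $|s|\to\infty$ in $\re s\ge0$; the last step is an integration by parts. In particular,
\[
1-|S(i\omega)|^2=(2|\omega|)^{-1/2}\int_0^1(\lambda+c)\,dx+O(|\omega|^{-1}).
\]
By continuity of $S$, conditions \eqref{bk} and \eqref{bs} are equivalent.

Suppose that $c>\max|\lambda|$. The zeros of $\chi$ are the eigenvalues $s_n$ of $A$. They are real and simple, and $|s_n+\nu_n^2|\le\max|\lambda|$. Hadamard's factorization for entire functions of order $1/2$, together with $S(s)\to1$ as $s\to+\infty$, gives
\[
S(s)=\prod_{n\ge1}\frac{s-s_n}{s+c+\nu_n^2}.
\]
Since $|s_n|<c+\nu_n^2$, every factor has modulus less than one on the imaginary axis. Thus \eqref{bs} holds.

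Now let $\lambda>0$ be constant and $c\ge0$. Fix $\omega$, and let $f(r)=|\sinh\sqrt{r+i\omega}\,/\sqrt{r+i\omega}|^2$. We must prove $f(-\lambda)<f(c)$. The product formula for $\sinh$ gives $f(0)\le f(c)$, so it suffices to prove $f(-\lambda)<f(0)$. This is clear for $\omega=0$.

For $\omega\neq0$ write $|\omega|=2m^2$ and $\sqrt{-\lambda+i|\omega|}=a+ib$. Then $a=m/t$ and $b=mt$ for some $t>1$, and
\[
f(-\lambda)=\frac{\sinh^2a+\sin^2b}{a^2+b^2},\qquad f(0)=\frac{\sinh^2m+\sin^2m}{2m^2}.
\]
Suppose that $m\le\pi/2$. The number $f(-\lambda)$ is a weighted mean of $(\sinh a/a)^2$ and $(\sin b/b)^2$, with the smaller weight on the larger term. So it is less than their arithmetic mean. That mean is at most $f(0)$, because $\sinh a/a\le\sinh m/m$ and $|\sin b|/b\le\sin m/m$.

Suppose that $m>\pi/2$. Then $\sinh m>2$, so
\[
\sinh^2m-\sinh^2a=\sinh(m+a)\sinh(m-a)\ge2m(1-1/t)\ge\min(b-m,1)\ge\sin^2b-\sin^2m .
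\]
Since $a^2+b^2>2m^2$, we again obtain $f(-\lambda)<f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\varphi=\sum a_n\sqrt2\cos\nu_nx$ and $\psi=\sum b_n\sqrt2\sin\nu_nx$. Put $d_n=\mu\nu_n^2+\kappa$ and $e_n=\nu_n^2(1+\sigma\nu_n^2)$. The liquid equations become
\[
\dot a_n=\nu_nb_n,\qquad \dot b_n=-\frac{e_n}{\nu_n}a_n-d_nb_n-\frac{\sqrt2\,(1-(-1)^n)}{\nu_n}\,u .
\]
On the block $z_n=(a_n,b_n)$ we use the norm given by the functional of \cite{KVK}:
\[
\|z_n\|^2=|b_n|^2+|b_n+d_na_n/\nu_n|^2+2(1+\sigma\nu_n^2)|a_n|^2\asymp\nu_n^2|a_n|^2+|b_n|^2 .
\]
For $u=0$,
\[
\tfrac12\tfrac d{dt}\|z_n\|^2=-d_n\big(|b_n|^2+(1+\sigma\nu_n^2)|a_n|^2\big)\le-C^{-1}\nu_n^2\|z_n\|^2,
\]
and the $n$th block of $A$ has norm $O(\nu_n^2)$. Hence \eqref{gar} holds with
\[
\|z\|_X^2=|\xi|^2+|w|^2+\sum\|z_n\|^2,\qquad \|z\|_V^2=|\xi|^2+|w|^2+\sum\nu_n^2\|z_n\|^2 .
\]
The operator $\Lambda$ multiplies the $n$th block by $\nu_n^2$, so
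\[
\|B1\|_{(\rho)}^2\asymp(1+\rho)^{-2}+\sum_{n\text{ odd}}(\rho+\nu_n^2)^{-2}\asymp(1+\rho)^{-3/2}.
\]
Thus (L) holds, and Theorem \ref{T1} gives the first assertion.

For the law \eqref{tlaw}, the blocks of $K^*1$ have norm $O(1/n)$. So the required bound on $K^*1$ holds. Solving the modal equations gives $-K(s-A)^{-1}B=L(s)=L_0(s)+L_1(s)$, where
\[
L_0=\frac{c_1}{s^2}+\frac{c_2}s,\qquad L_1=\sum_{n\text{ odd}}g_n,\qquad g_n=\frac{8(c_4+c_3s/\nu_n^2)}{s^2+d_ns+e_n}.
\]
On the imaginary axis,
\begin{equation}\label{reg}
\re g_n\ge\frac{8\big(c_4e_n+(\mu c_3-c_4)\omega^2\big)}{|e_n-\omega^2+id_n\omega|^2}\ge\frac{|g_n|^2}{\Gamma_n},\qquad
\Gamma_n=\frac{8c_4}{\nu_n^2}+\frac{8c_3^2}{\nu_n^4(\mu c_3-c_4)} .
\end{equation}
The sum of $\Gamma_n$ over odd $n$ is $\Gamma$. Hence \eqref{reg} and the Cauchy--Schwarz inequality give
\begin{equation}\label{disc}
|L_1|^2\le\Gamma\re L_1,\qquad
\re L_1\ge\frac1C\sum_{n\text{ odd}}\frac{\nu_n^4}{(|\omega|+\nu_n^2)^4}\asymp(1+|\omega|)^{-3/2}.
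\end{equation}

We first check stability. The function $L_1$ is bounded and analytic in $\re s\ge0$. By the maximum principle and \eqref{disc}, its values lie in the disc with diameter $[0,\Gamma]$. So, for $\re s\ge0$ and $s\ne0$,
\[
\re\frac1{1+L_1}\ge\frac1{1+\Gamma},\qquad
\re\frac1{L_0}=\re\Big(\frac s{c_2}-\frac{c_1}{c_2^2}+\frac{c_1^2}{c_2^2(c_1+c_2s)}\Big)\ge-\frac{c_1}{c_2^2}.
\]
By \eqref{gains} the sum of these two real parts is positive. Hence $1+L(s)\ne0$, and $s$ is not a closed-loop eigenvalue. For $s=0$, the eigenvalue equation gives $w=u=0$, then $\varphi=\psi=0$, and finally $\xi=0$. The closed-loop semigroup is analytic and its generator has compact resolvent, so the law is stabilizing.

By \eqref{gains} we can choose $0<\theta<1$ with $c_2^2\ge(2+\Gamma/\theta)c_1$. For $s=i\omega\ne0$, the Cauchy--Schwarz inequality and \eqref{disc} give
\[
\frac{c_2^2}{\omega^2}\le|L-L_1|^2\le\Big(1+\frac\Gamma{2\theta}\Big)\big(|L|^2+2\theta\re L_1\big).
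\]
Therefore
\[
|1+L|^2-1=|L|^2+2\re L_1-\frac{2c_1}{\omega^2}\ge2(1-\theta)\re L_1 .
\]
Since $S=(1+L)^{-1}$, the second estimate in \eqref{disc} gives $1-|S(i\omega)|^2\ge C^{-1}(1+|\omega|)^{-3/2}$. This extends to $\omega=0$ by continuity. So the law is optimal.
\end{proof}

\section{Conclusions}

For the two classes studied here, the optimality of a given boundary feedback law can be decided from its gain and one transfer function, without guessing a Lyapunov functional. Parabolic systems obey Kalman's criterion, supplemented by a regularity condition. Hyperbolic systems keep the recent input in their state, and this can make every stabilizing integral law optimal. The weights that we construct are in general nonlocal and are not given in closed form.

Two questions remain open. Without assumption (L), Theorem \ref{T1} characterizes the LgV laws in (a), but does not decide whether there are further optimal laws. Hyperbolic systems in several space dimensions are not covered, because Lemma \ref{L4} uses the closedness of the set of states reachable in a short time.

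\end{document}
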